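\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\KMW}[1]{K^{\mathrm{MW}}_{#1}(F)}
\newcommand{\KM}[1]{K^{\mathrm{M}}_{#1}(F)}
\newcommand{\an}[1]{\langle #1\rangle}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\sy}[1]{\lfloor #1\rceil}

\title[Affine hyperplanes and homology stability]
{Affine hyperplanes, homology stability for special linear groups
and Milnor-Witt $K$-theory}
\author{Claude}
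\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hutchinson and Tao on the maps
$H_n(\SL_t(F),\Z)\to H_n(\SL_{t+1}(F),\Z)$, for $F$ a field of characteristic
zero. This includes the stable range, the kernel for $t=n$ and the cokernel for
$t=n-1$. We use the complex of those tuples of vectors which lie on an affine
hyperplane missing the origin. A comparison of orbits shows that it computes the
obstruction to stability directly. The first obstruction group is then
identified with Milnor-Witt $K$-theory by subdividing a simplex.
\end{abstract}

\maketitle

\section{Introduction}

For an infinite field $F$, Suslin \cite{Su} showed that $H_n(\GL_t(F),\Z)$ is
independent of $t$ once $t\geq n$, and that the last obstruction to stability is
the Milnor $K$-group $\KM{n}$. For the special linear groups, van der Kallen
\cite{vdK} obtained a stable range of slope two, Sah \cite{Sah} conjectured one
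of slope one, and the work of Barge and Morel \cite{BM} pointed to Milnor-Witt
$K$-theory as the obstruction. Hutchinson and Tao settled these questions in
characteristic zero. The purpose of this article is to give a simpler proof of
their theorem, in which $I^n(F)$ denotes the $n$th power of the fundamental
ideal of the Witt ring.

\begin{thm}[{\cite[Theorem 1.1]{HT}}]\label{thm:main}
Suppose that $F$ has characteristic $0$ and that $n,t\geq1$. The maps
$f_{t,n}:H_n(\SL_t(F),\Z)\to H_n(\SL_{t+1}(F),\Z)$ induced by the standard
inclusions have the following properties.
\begin{enumerate}
\item $f_{t,n}$ is onto when $t\geq n$ and bijective when $t\geq n+1$.
\item $f_{n,n}$ is bijective for odd $n$.
\item $\Ker f_{n,n}\cong I^{n+1}(F)$ for even $n$.
\item $\Coker f_{n-1,n}\cong\KMW{n}$, naturally in $F$, for even $n$.
\item $\Coker f_{n-1,n}\cong 2\KM{n}$, naturally in $F$, for odd $n\geq3$.
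\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is contained in Corollary \ref{cor:stab}, parts (2) and (4) in
Corollary \ref{cor:even}, and parts (3) and (5) in Corollary \ref{cor:odd}.
\end{proof}

Schlichting \cite{Sch} later gave a second proof, which is valid for local rings
with infinite residue field. The $E_\infty$-methods of \cite{GKRW} recover
Suslin's theorem, and a framework for applying them to $\SL_n$ is set up in
\cite{ACKSS}, but the deduction of stability is left open there.

Both \cite{HT} and \cite{Sch} follow the plan of \cite{Su,NS}. The complex of
frames in $F^n$ gives a spectral sequence involving all the smaller linear
groups. Multiplication by a special element $E$ of degree two is used to prove
that it degenerates. The result is an algebra in which the desired obstruction
group is only one of several pieces. To isolate and compute this piece,
\cite{HT} uses a product formula, the centrality of $E$, a decomposability
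argument depending on the parity of $n$, and the earlier calculations of
$H_2(\SL_2(F))$ and of $H_3(\SL_3(F))$ modulo $H_3(\SL_2(F))$ \cite{HT3}.

We change the complex. Call a tuple of vectors \emph{admissible} if some linear
form takes the value $1$ on all of its entries. Every admissible tuple can be
moved into one fixed affine hyperplane, and the tuples in that hyperplane form an
acyclic complex. It follows that the equivariant homology of the complex of
admissible tuples measures exactly the difference between $\SL_{n-1}(F)$ and
$\SL_n(F)$ (Theorem \ref{thm:compare}). This proves stability at once, with no
induction and no differentials to calculate. The first obstruction groups $\A_n$
form an algebra under concatenation of tuples. Three collinear points give a
boundary in our complex, and this yields a factorization formula
(Lemma \ref{lem:factor}) which shows, for all $n$ together, that the algebra is
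generated in degree one. The element $E$ never appears, and the calculations in
degrees $2$ and $3$ become consequences of the argument.

Several ingredients come from earlier work, although we prove them here. The
removal of unipotent radicals by means of scalar matrices goes back to Quillen
and Suslin. Its adaptation to $\SL_n$ is due to Hutchinson and Tao, and we use it
in the form of a localization, following Schlichting \cite[\S2]{Sch}. The
presentation in Lemma \ref{lem:pres} is also Schlichting's. The symbols
$\sy{a_1,\ldots,a_n}$, the maps $T_n$, the identity of Lemma \ref{lem:cocycle}
and the formula in Lemma \ref{lem:prod}(2) are taken from \cite[\S\S3, 5]{HT},
where the first three are modelled on \cite{Su}. The use of affine geometry has
precedents too. Affine subspaces missing the origin underlie Lusztig's
construction of the discrete series \cite{Lu}, an affine building occurs in
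Quillen's stability argument (see \cite{SW}), and Gerdes \cite{Ge} related affine
Grassmannian complexes to the relative homology of general linear groups. Our
contribution is the use of admissible tuples to prove Theorem \ref{thm:main}, in
Sections \ref{sec:algebra} and \ref{sec:dec}.

Apart from standard group homology and the first properties of Milnor-Witt
$K$-theory, we quote one result, Theorem \ref{thm:morel}. It is used in
\cite{HT} as well, and we need it only for parts (3) and (5). We keep the
hypothesis of characteristic zero throughout, and do not reprove Schlichting's
extension to other rings.

\section{Notation and Background Results}

From now on $F$ is a field of characteristic $0$. We write $G_n=\GL_n(F)$ and
$H_i(\SL_n)=H_i(\SL_n(F),\Z)$. The group ring $R=\Z[F^\times]$ has basis
$\an{a}$, $a\in F^\times$, and we put
\[
\pf{a}=\an{a}-1,\qquad \epsilon=-\an{-1},\qquad h=1+\an{-1}.
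\]

\subsection{Milnor-Witt $K$-theory}

The graded ring $\KMW{\bullet}$ is generated by symbols $[a]$, $a\in F^\times$,
of degree $1$ and a central element $\eta$ of degree $-1$, subject to
\[
[ab]=[a]+[b]+\eta[a][b],\qquad [a][1-a]=0\ \ (a\neq1),\qquad
\eta(\eta[-1]+2)=0.
\]
It is an $R$-algebra in which $\pf{a}$ acts as $\eta[a]$ and $\an{a^2}$ acts as
the identity \cite[\S3.1]{Mo2}.

\begin{thm}[Morel \cite{Mo1}, using \cite{OVV}]\label{thm:morel}
For $n\geq1$, the map sending $[a_1]\cdots[a_n]$ to
$(\{a_1,\ldots,a_n\},\pf{a_1}\cdots\pf{a_n})$ identifies $\KMW{n}$ with the fibre
product of $\KM{n}$ and $I^n(F)$ over $\KM{n}/2\cong I^n(F)/I^{n+1}(F)$.
\end{thm}

In these coordinates $\eta\cdot(x,q)=(0,q)$ and $h\cdot(x,q)=(2x,0)$. Thus, for
$n\geq2$,
\begin{equation}\label{eq:morel}
\begin{gathered}
\Ker\big(\eta:\KMW{n}\to\KMW{n-1}\big)=h\KMW{n}\cong2\KM{n},\\
\KMW{n}/h\KMW{n}\cong I^n(F).
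\end{gathered}
\end{equation}

Let $\hat K_\bullet$ be the graded associative $R$-algebra with generators $[a]$,
$a\in F^\times$, in degree $1$ and relations
\[
[ab]=[a]+\an{a}[b],\qquad [a][1-a]=0\ \ (a\neq1).
\]
The first relation gives $[1]=0$, $[a]=-\an{a}[a^{-1}]$ and
$\pf{a}[b]=\pf{b}[a]$. It also shows that $\hat K_n$ is additively generated by
the products $[a_1]\cdots[a_n]$ for $n\geq1$. There is an evident map of
$R$-algebras $\hat K_\bullet\to\KMW{\bullet}$.

\begin{lem}\label{lem:id}
The following hold in $\hat K_2$ for $a,b\in F^\times$.
\begin{enumerate}
\item $[a][-a]=0$.
\item $\an{-a}[a][b]=[a][b]$, and hence $[a^2][b]=h[a][b]$.
\item $[a][b]=\epsilon[b][a]$.
\item $[a]([b]-[b-a])=[a-b][b]$ if $a\neq b$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $a\neq1$, multiply $[1-a]=[-a]+\an{-a}[1-a^{-1}]$ on the left by
$[a]=-\an{a}[a^{-1}]$.

(2) We have $\pf{-a}[a][b]=\pf{b}[a][-a]=0$, and $[a^2]=(1+\an{a})[a]$.

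(3) By (1), $0=[ab][-ab]=\an{-a}[a][b]+\an{a}\an{-b}[b][a]$. Divide by $\an{-a}$
and use (2).

(4) Put $w=1-a/b$. Since $[a]=[b]+\an{b}[a/b]$, we have $[a][w]=[b][w]$. The
left side is therefore $-\an{b}[a][w]=-\an{b}[b][w]$. The right side is
$([-b]+\an{-b}[w])[b]$, which has the same value by (1) and (3).
\end{proof}

\begin{lem}[{Schlichting \cite[\S4]{Sch}}]\label{lem:pres}
The map $\hat K_n\to\KMW{n}$ is an isomorphism for $n\geq2$.
\end{lem}

\begin{proof}
We define the inverse on monomials by
\[
\eta^k[u_1]\cdots[u_{k+n}]\longmapsto
\pf{u_1}\cdots\pf{u_k}\,[u_{k+1}]\cdots[u_{k+n}].
\]
If $k\geq1$, the right side is symmetric in all the $u_i$, because
$\pf{a}[b]=\pf{b}[a]$. So in checking the first two defining relations of
$\KMW{\bullet}$ we may assume that the entries concerned stand in square
brackets, in adjacent positions for the second relation. They then follow from
$[ab]=[a]+[b]+\pf{a}[b]$ and $[a][1-a]=0$. The third relation requires that $h$
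annihilate the right side when $k\geq1$. Interchanging the last two entries
leaves this element fixed, by symmetry, and multiplies it by $\epsilon$, by
Lemma \ref{lem:id}(3). It is thus killed by $1-\epsilon=h$. The two maps are
mutually inverse on additive generators.
\end{proof}

\begin{lem}\label{lem:cocycle}
Let $a_1,\ldots,a_n\in F^\times$, and let $b_1,\ldots,b_n\in F^\times$ be
distinct. Then
\[
[a_1b_1]\cdots[a_nb_n]=[a_1]\cdots[a_n]+\sum_{i=1}^nQ_{n,i}[b_i]
\quad\text{in }\hat K_n,
\]
where $Q_{n,i}=\epsilon^{n-i}\an{a_i}\prod_{j\leq n,\,j\neq i}[a_j(b_j-b_i)]$,
the factors being in order of increasing $j$.
\end{lem}

\begin{proof}
The case $n=1$ is a defining relation. For $i<n$, parts (3) and (4) of
Lemma \ref{lem:id} give
\[
[b_i][a_nb_n]=\epsilon[a_n(b_n-b_i)][b_i]+\an{a_n}[b_i-b_n][b_n].
\]
Multiply the identity for $n-1$ on the right by $[a_nb_n]=[a_n]+\an{a_n}[b_n]$.
As $Q_{n,i}=\epsilon Q_{n-1,i}[a_n(b_n-b_i)]$, its right side becomes
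\[
[a_1]\cdots[a_n]+\sum_{i<n}Q_{n,i}[b_i]
+\an{a_n}\Big([a_1]\cdots[a_{n-1}]+\sum_{i<n}Q_{n-1,i}[b_i-b_n]\Big)[b_n].
\]
The $Q_{n-1,i}$ do not change when each $b_j$ is replaced by $b_j-b_n$. By
induction, the expression in parentheses is therefore
$\prod_{j<n}[a_j(b_j-b_n)]$, and the last term is $Q_{n,n}[b_n]$.
\end{proof}

\subsection{Homology of groups}

Fix an integer $m\geq2$. We will study $F^n$ for $n\leq m$; since $m$ is
arbitrary, nothing is lost. Let $J\subset R$ be the ideal generated by the
elements $\pf{a^{m!}}$, $a\in F^\times$, and put
\[
\Lambda=(1+J)^{-1}R.
\]
An $R$-module killed by $J$, such as $\KMW{n}$, is unchanged by this
localization.

\begin{lem}\label{lem:kill}
Let $x$ be an element of a $\Lambda$-module, and let $q\geq1$ and $r$ be integers
with $0<|r|\leq m$. If $\an{j^r}x=j^qx$ for every positive integer $j$, then
$x=0$.
\end{lem}

\begin{proof}
Put $k=m!/|r|$ and $p=kq$, so that $\an{j^{kr}}x=j^px$. The element
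\[
s=\sum_{j=1}^{p+1}(-1)^{j-1}\binom{p+1}{j}\an{j^{kr}}
\]
lies in $1+J$. It kills $x$, since the $(p+1)$st difference of the polynomial
$X^p$ is zero.
\end{proof}

A subgroup $G\subset G_n$ acts on $\Lambda$ through the determinant. For a
$G$-module or non-negative complex of $G$-modules $M$, define the
$\Lambda$-modules
\[
\HH_i(G,M)=\mathrm{Tor}_i^{\Z[G]}(\Lambda,M),\qquad \HH_i(G)=\HH_i(G,\Z).
\]
These are the homology groups of $\Lambda\otimes_{\Z[G]}(B_\bullet\otimes M)$,
where $B_\bullet$ is a free resolution of $\Z$. The usual fact about inner
automorphisms \cite[III.8]{Br} takes the following form.
\begin{itemize}
\item[($*$)] For $g\in G$, conjugation by $g$ on $G$ together with the action of
$g$ on $M$ induces multiplication by $\an{\det g}$ on $\HH_i(G,M)$.
\end{itemize}
For $n\geq1$, Shapiro's Lemma gives $\HH_i(G_n)=(1+J)^{-1}H_i(\SL_n)$. Scalar
matrices centralize $\SL_n(F)$, so $\an{a^n}$ acts trivially on $H_i(\SL_n)$.
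Hence
\begin{equation}\label{eq:SL}
\HH_i(G_n)=H_i(\SL_n)\qquad\text{for }1\leq n\leq m,
\end{equation}
compatibly with stabilization.

\begin{lem}\label{lem:radical}
Let $G=M\rtimes K\subset G_n$, where $M$ consists of unipotent matrices and is
isomorphic to the additive group of an $F$-vector space. Let $0<|r|\leq m$.
Suppose that, for each positive integer $j$, some central element $z_j\in K$ of
determinant $j^r$ acts on $M$ as multiplication by $j$. Then
$\HH_\bullet(K)\to\HH_\bullet(G)$ is an isomorphism.
\end{lem}

\begin{proof}
Since $M$ is torsion-free, the Hochschild-Serre spectral sequence has
$E^2_{p,q}=\HH_p(K,\bigwedge^q_\Z M)$. Applying ($*$) to $z_j$ shows that
$\an{j^r}$ acts on this group as $j^q$. By Lemma \ref{lem:kill} it vanishes for
$q>0$. So the projection $G\to K$ induces an isomorphism, and hence so does its
section.
\end{proof}

\section{The algebra $\A_\bullet$}\label{sec:algebra}

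\subsection{Definitions}

Let $E_k(F^n)$ be the free abelian group on all $k$-tuples of vectors in $F^n$.
In particular $E_0=\Z$, generated by the empty tuple. The boundary is
\[
d(v_1,\ldots,v_k)=\sum_{i=1}^k(-1)^{i-1}(v_1,\ldots,\widehat{v_i},\ldots,v_k).
\]
Concatenation satisfies $d(x*y)=dx*y+(-1)^kx*dy$ for $x\in E_k$. In particular,
every cycle $z\in E_k$ and every vector $v$ satisfy
\begin{equation}\label{eq:cone}
z=(-1)^kd\big(z*(v)\big).
\end{equation}

Recall that a tuple is \emph{admissible} if some linear form equals $1$ on all of
its entries. Linearly independent tuples are admissible. So is the concatenation
of two admissible tuples whose spans meet in $0$. An admissible tuple remains so
when an affine combination of its entries is inserted. A tuple is \emph{in
general position} if all its subtuples of length at most $n$ are linearly
independent. We consider the complexes of $G_n$-modules
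\[
C'(F^n)\subset C(F^n)\subset E(F^n),
\]
where $C$ is spanned by the admissible tuples and $C'$ by the admissible tuples
in general position. The complex $C'$ will be needed only to define the maps
$T_n$ in Section \ref{sec:dec}.

We will often use the fact that an affine space over $F$ is not a finite union of
proper affine subspaces. For example, if $z$ is a cycle of degree $k<n$ in $C$ or
$C'$, we can choose $v$ in \eqref{eq:cone} outside the span of each tuple of $z$.
Thus both complexes are exact in degrees less than $n$. It follows that
\begin{equation}\label{eq:vanish}
\HH_i(G_n,C)=\HH_i(G_n,C')=0\qquad\text{for }i<n,
\end{equation}
and that
\[
\A_n:=\HH_n(G_n,C)=\Lambda\otimes_{\Z[G_n]}H_n(C).
\]
We define $\A'_n$ in the same way from $C'$. The class in $\A_n$ of a cycle
$z\in C_n(F^n)$ is written $\overline z$, so that
$\overline{gz}=\an{\det g}\overline z$ for $g\in G_n$.

\subsection{The stability sequence}

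Let $D$ be either $C(F^n)$ or $C'(F^n)$, and put $D^+=D/D_0$. The subgroup
$G_{n-1}\subset G_n$ fixes the last standard basis vector $e_n$. So
$y\mapsto y\otimes(e_n)$ defines a homomorphism
\[
\iota:\HH_i(G_{n-1})\longrightarrow\HH_{i+1}(G_n,D^+).
\]

\begin{thm}\label{thm:compare}
For $2\leq n\leq m$ and all $i$, the map $\iota$ is an isomorphism.
\end{thm}

\begin{proof}
Let $\lambda$ be the last coordinate function and $P$ the affine hyperplane
$\lambda=1$. Its stabilizer is $\Aff=F^{n-1}\rtimes G_{n-1}$. Let $Y\subset D$ be
spanned by the tuples with all entries in $P$, and put $Y^+=Y/Y_0$. Then $\iota$
factors as
\[
\HH_i(G_{n-1})\longrightarrow\HH_{i+1}(\Aff,Y^+)
\longrightarrow\HH_{i+1}(G_n,D^+).
\]

The complex $Y$ is acyclic: in \eqref{eq:cone}, choose $v\in P$ outside all the
proper subspaces spanned by entries of $z$. The middle group is therefore
$\HH_i(\Aff)$, and the first map is induced by $G_{n-1}\subset\Aff$. It is an
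isomorphism by Lemma \ref{lem:radical}, with $z_j=\diag(j,\ldots,j,1)$.

For the second map it is enough to prove that
$\HH_\bullet(\Aff,Y_k)\to\HH_\bullet(G_n,D_k)$ is an isomorphism for each
$k\geq1$. By Shapiro's Lemma, this is a matter of comparing orbits and
stabilizers.

Since $G_n$ is transitive on nonzero linear forms, every admissible $k$-tuple can
be moved into $P$. Suppose that $x$ and $x'=gx$ both lie in $P$, with spans $U$
and $U'$. Then $g:U\to U'$ preserves $\lambda$. As $\lambda$ is nonzero on $U$
and $U'$, they have complements $W$ and $W'$ inside $\Ker\lambda$. Extending
$g|_U$ by any isomorphism $W\to W'$ gives an element of $\Aff$ carrying $x$ to
$x'$. Thus the two sets of orbits correspond bijectively.

The stabilizers of $x$ in $\Aff$ and in $G_n$ are
\[
\Hom(W,U\cap\Ker\lambda)\rtimes\GL(W)\ \subset\ \Hom(W,U)\rtimes\GL(W).
\]
If $W=0$, both are trivial. Otherwise Lemma \ref{lem:radical}, with
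$z_j=\mathrm{Id}_U\oplus j^{-1}\mathrm{Id}_W$, shows that the inclusion of
$\GL(W)$ into each of them is an isomorphism on $\HH_\bullet$.
\end{proof}

Now take the long exact sequence of $0\to\Z\to D\to D^+\to0$. Since $d(e_n)=1$,
the composite of $\iota$ with the connecting map is, up to sign, the
stabilization map. By \eqref{eq:SL} we obtain an exact sequence of
$\Lambda$-modules
\[
\cdots\to H_i(\SL_{n-1})\xrightarrow{f_{n-1,i}}H_i(\SL_n)\to\HH_i(G_n,D)
\to H_{i-1}(\SL_{n-1})\to\cdots.
\]
We combine this with \eqref{eq:vanish}, and compare the sequences for $C'$ and
$C$ by the five lemma.

\begin{cor}\label{cor:stab}
Let $2\leq n\leq m$. The map $f_{n-1,i}$ is onto for $i\leq n-1$ and bijective
for $i\leq n-2$, and there is an exact sequence
\[
H_n(\SL_{n-1})\xrightarrow{f_{n-1,n}}H_n(\SL_n)\xrightarrow{\rho_n}\A_n
\xrightarrow{\delta_n}H_{n-1}(\SL_{n-1})\xrightarrow{f_{n-1,n-1}}H_{n-1}(\SL_n).
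\]
Moreover, $\A_n'\to\A_n$ is an isomorphism.\qed
\end{cor}

Here $\rho_n$ is induced by $\Z=C_0\subset C$, and $\delta_n$ is the map induced
by $C\to C^+$, followed by $\iota^{-1}$.

\subsection{Products}

Concatenation is a $G_p\times G_q$-equivariant chain map
$C(F^p)\otimes C(F^q)\to C(F^{p+q})$. Together with the cross product and the
multiplication of $\Lambda$, it makes $\A_\bullet$ a graded associative
$\Lambda$-algebra, with $\overline z\cdot\overline w=\overline{z*w}$. In the same
way, block sum gives a $\Lambda$-bilinear product $\times$ on the groups
$\HH_n(G_n)$.

For $a\in F^\times$, let $[a]\in\A_1$ be the class of $(ae_1)-(e_1)$. Clearly
$[1]=0$ and $[ab]=[a]+\an{a}[b]$.

\begin{lem}\label{lem:prod}\leavevmode
\begin{enumerate}
\item If $p,q\geq2$ and $p+q\leq m$, then
$\rho_{p+q}(x\times y)=\rho_p(x)\rho_q(y)$.
\item If $3\leq n\leq m$ and $y\in H_{n-1}(\SL_{n-1})$, then
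$\delta_n\big(\rho_{n-1}(y)[a]\big)=\pf{a}y$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The concatenation of two empty tuples is empty.

(2) The product $\rho_{n-1}(y)[a]$ is represented by
$y\otimes\big((ae_n)-(e_n)\big)$. In $\HH_n(G_n,C^+)$ the term $y\otimes(e_n)$
represents $\iota(y)$. The matrix $\diag(1,\ldots,1,a)$ centralizes $G_{n-1}$ and
sends $e_n$ to $ae_n$. So by ($*$) the term $y\otimes(ae_n)$ represents
$\an{a}\iota(y)$.
\end{proof}

\section{Decomposability}\label{sec:dec}

In this section we prove that $\A_n\cong\KMW{n}$ for $2\leq n\leq m$, and deduce
the rest of Theorem \ref{thm:main}.

For $a=(a_1,\ldots,a_n)\in(F^\times)^n\subset F^n$, every face of
$(e_1,\ldots,e_n,a)$ is a basis. We may therefore define
\[
\sy{a}=\sy{a_1,\ldots,a_n}=\overline{d(e_1,\ldots,e_n,a)}\in\A_n.
\]
When $n=1$ we have $\sy{a}=[a]$.

\subsection{Factoring symbols}

\begin{lem}\label{lem:shear}
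Let $2\leq n\leq m$, let $z\in C_{n-1}(F^{n-1})$ be a cycle, and let $v\in F^n$
have last coordinate $c\neq0$. Then the class of $z*\big((v)-(e_n)\big)$ in
$\A_n$ is $\overline z\,[c]$.
\end{lem}

\begin{proof}
For $g\in G_n$ fixing $F^{n-1}$ pointwise, let $\phi(g)$ be the class of
$z*\big((ge_n)-(e_n)\big)$. Since $gz=z$, we have
\[
\phi(gg')=\phi(g)+\an{\det g}\phi(g').
\]
Let $t_c=\diag(1,\ldots,1,c)$, and for $w\in F^{n-1}$ let $u_w$ be the
transvection $e_n\mapsto e_n+w$. Then $\phi(t_c)=\overline z\,[c]$, and
$\phi(u_w)$ is additive in $w$. For a positive integer $j$, the relation
$u_wt_j=t_ju_{jw}$ gives
\[
\phi(u_w)+\phi(t_j)=\phi(t_j)+j\an{j}\phi(u_w).
\]
Thus $\an{j^{-1}}\phi(u_w)=j\phi(u_w)$, and $\phi(u_w)=0$ by
Lemma \ref{lem:kill}. Finally $v=u_wt_ce_n$ for some $w$, and
$\phi(u_wt_c)=\phi(t_c)$.
\end{proof}

\begin{lem}\label{lem:factor}
Let $2\leq n\leq m$, $b\in(F^\times)^{n-1}$ and $c\in F\setminus\{0,1\}$. Then
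\[
\sy{(1-c)b_1,\ldots,(1-c)b_{n-1},c}=\sy{b}\,[c].
\]
\end{lem}

\begin{proof}
Put $x=(e_1,\ldots,e_{n-1})$ and $v=(1-c)b+ce_n$. In $E(F^n)$ we have
\[
d(x,b,e_n,v)=dx*(b,e_n,v)
+(-1)^{n-1}\Big((x,e_n,v)-(x,b)*\big((v)-(e_n)\big)\Big).
\]
Each tuple in $dx*(b,e_n,v)$ is admissible: its first $n$ entries form a basis,
and $v$ is an affine combination of $b$ and $e_n$. Applying $d$, we find that
$d(x,e_n,v)$ and $d(x,b)*\big((v)-(e_n)\big)$ are homologous in $C(F^n)$. The
first represents $\sy{v}$. The second represents $\sy{b}[c]$, by
Lemma \ref{lem:shear}.
\end{proof}

\begin{lem}\label{lem:steinberg}
In $\A_2$ we have $[a][1-a]=0$ for all $a\in F\setminus\{0,1\}$.
\end{lem}

\begin{proof}
We first show that $\sy{c,1}=0$ for all $c\in F^\times$. Put $v_c=ce_1+e_2$, so
that $v_0=e_2$. Then
\[
d(e_1,e_2,v_c)-d(ce_1,e_2,v_c)=\big((ce_1)-(e_1)\big)*\big((v_c)-(e_2)\big).
\]
The right side represents $[c][1]=0$, by Lemma \ref{lem:shear}. Since
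$(ce_1,e_2,v_c)=\diag(c,1)(e_1,e_2,v_1)$, it follows that
$\sy{c,1}=\an{c}\sy{1,1}$. Next, for a positive integer $j$,
\[
d(e_1,v_0,v_1,v_{j+1})=(v_0,v_1,v_{j+1})-(e_1,v_1,v_{j+1})
+(e_1,v_0,v_{j+1})-(e_1,v_0,v_1).
\]
The first tuple on the right is admissible, and the second is the image of
$(e_1,v_0,v_j)$ under a transvection. Applying $d$ gives
$\sy{j+1,1}=\sy{j,1}+\sy{1,1}$. Hence $\an{j}\sy{1,1}=\sy{j,1}=j\sy{1,1}$. By
Lemma \ref{lem:kill}, $\sy{1,1}=0$, and so $\sy{c,1}=0$.

Now let $v=e_1+ce_2$. The cycle
\[
d(e_1,e_2,v)+d(e_2,e_1,v)=(e_1,e_2)+(e_2,e_1)
=d\big((e_1,e_2,e_1)+(e_1,e_1,e_1)\big)
\]
is a boundary in $C(F^2)$. Thus $\sy{1,c}=-\an{-1}\sy{c,1}=0$. Taking $c=1-a$
and $b=a^{-1}$ in Lemma \ref{lem:factor}, we conclude that
\[
0=\sy{1,1-a}=[a^{-1}][1-a]=-\an{a^{-1}}[a][1-a].\qedhere
\]
\end{proof}

We therefore have a map of $R$-algebras $\mu:\hat K_\bullet\to\A_\bullet$ with
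$\mu([a])=[a]$. By Lemma \ref{lem:pres}, it gives maps $\mu_n:\KMW{n}\to\A_n$ for
$n\geq2$.

\begin{thm}\label{thm:dec}
The map $\mu_n$ is surjective for $2\leq n\leq m$.
\end{thm}

\begin{proof}
Let $1\leq n\leq m$ and let $z=\sum_xk_x\,x\in C_n(F^n)$ be a cycle. If a tuple
$x$ of $z$ is a basis, let $g_x$ be the matrix with these columns. Avoiding
finitely many proper affine subspaces, choose $v\in F^n$ such that
\begin{itemize}
\item $v$ lies outside the span of each $x$ which is not a basis;
\item no coordinate of any $g_x^{-1}v$ is $0$ or $1$.
\end{itemize}
By \eqref{eq:cone}, $z=(-1)^n\sum_xk_x\,d(x,v)$. If $x$ is not a basis, then
$(x,v)$ is admissible and $d(x,v)$ represents $0$. Otherwise $d(x,v)$ represents
$\an{\det g_x}\sy{g_x^{-1}v}$. For $n\geq2$ this lies in $\A_{n-1}\cdot\A_1$, by
Lemma \ref{lem:factor}.

By induction on $n$, the products $[a_1]\cdots[a_n]$ generate $\A_n$ over
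$\Lambda$. For $n\geq2$ the image of $\mu_n$ is an $R$-submodule killed by $J$,
and hence a $\Lambda$-submodule. It is therefore all of $\A_n$.
\end{proof}

\subsection{The maps $T_n$}

The analogue of Lemma \ref{lem:factor} holds in $\hat K_n$:
\begin{equation}\label{eq:Kfactor}
[(1-c)b_1]\cdots[(1-c)b_{n-1}][c]=[b_1]\cdots[b_{n-1}][c].
\end{equation}
Indeed $[(1-c)b_i]=[b_i]+\an{b_i}[1-c]$, and a product containing both $[1-c]$
and $[c]$ vanishes by Lemma \ref{lem:id}(3). It follows by induction on $n$ that
\begin{equation}\label{eq:sum}
[a_1]\cdots[a_n]=0\qquad\text{whenever }a_1+\cdots+a_n=1.
\end{equation}
For this is clear if $a_n=1$, and otherwise \eqref{eq:Kfactor} applies with
$c=a_n$ and $b_1+\cdots+b_{n-1}=1$.

\begin{thm}\label{thm:iso}
For $2\leq n\leq m$, the map $\mu_n:\KMW{n}\to\A_n$ is an isomorphism. Its
inverse $T_n$ sends $\sy{a_1,\ldots,a_n}$ to $[a_1]\cdots[a_n]$.
\end{thm}

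\begin{proof}
Let $E'\subset E(F^n)$ be spanned by all tuples in general position. It is
acyclic by \eqref{eq:cone}, and agrees with $C'$ in degrees at most $n$. Hence
$d$ induces an isomorphism
\[
E'_{n+1}/(dE'_{n+2}+C'_{n+1})\cong H_n(C').
\]
Each basis element of $E'_{n+1}$ is uniquely of the form $g(e_1,\ldots,e_n,a)$
with $g\in G_n$ and $a\in(F^\times)^n$. Define $T:E'_{n+1}\to\KMW{n}$ by sending
it to $\an{\det g}[a_1]\cdots[a_n]$. This tuple is admissible exactly when
$\sum a_i=1$, so $T$ kills $C'_{n+1}$ by \eqref{eq:sum}.

A basis element of $E'_{n+2}$ is a $G_n$-translate of a tuple
$x=(e_1,\ldots,e_n,a,a')$, where $a'_i=a_ib_i$ and the $b_i\in F^\times$ are
distinct. The basis $(e_1,\ldots,\widehat{e_i},\ldots,e_n,a)$ has determinant
$(-1)^{n-i}a_i$, and $a'=\sum_{j\neq i}a_j(b_j-b_i)e_j+b_ia$. Therefore
\[
(-1)^nT(dx)=[a_1b_1]\cdots[a_nb_n]-[a_1]\cdots[a_n]-\sum_{i=1}^nQ_{n,i}[b_i],
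\]
which is $0$ by Lemma \ref{lem:cocycle}. Since $\KMW{n}$ is a $\Lambda$-module,
$T$ induces a map $\A'_n\to\KMW{n}$. Using $\A_n'\cong\A_n$
(Corollary \ref{cor:stab}), we obtain $T_n:\A_n\to\KMW{n}$, with the stated
values on symbols.

Given $c_1,\ldots,c_n\in F\setminus\{0,1\}$, put
$a_i=c_i\prod_{j>i}(1-c_j)$. Repeated use of Lemma \ref{lem:factor} gives
$\sy{a_1,\ldots,a_n}=\mu_n([c_1]\cdots[c_n])$, and repeated use of
\eqref{eq:Kfactor} gives $[a_1]\cdots[a_n]=[c_1]\cdots[c_n]$. Thus $T_n\mu_n$ is
the identity on a generating set. As $\mu_n$ is onto, the theorem follows.
\end{proof}

\subsection{Kernels and cokernels}

We now identify $\A_n$ with $\KMW{n}$ for $2\leq n\leq m$. This identification
respects products and the action of $R$. For fixed $m$, all our constructions are
functorial in $F$, so the isomorphisms below are natural.

\begin{cor}\label{cor:even}
For even $n\geq2$, we have $\Coker f_{n-1,n}\cong\KMW{n}$, and $f_{n-1,n-1}$ is
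an isomorphism.
\end{cor}

\begin{proof}
Take $m\geq n$. Since $H_1(\SL_1)=0$, Corollary \ref{cor:stab} shows that
$\rho_2$ is onto. Let $B_n\subset H_n(\SL_n)$ be the subgroup generated by
products of $n/2$ classes from $H_2(\SL_2)$. The group $\KMW{n}$ is generated by
products of $n/2$ elements of $\KMW{2}$, so Lemma \ref{lem:prod}(1) gives
\begin{equation}\label{eq:B}
\rho_n(B_n)=\KMW{n}.
\end{equation}
Hence $\rho_n$ is onto and $\delta_n=0$. Both assertions now follow from
Corollary \ref{cor:stab}.
\end{proof}

\begin{cor}\label{cor:odd}
For odd $n\geq3$, we have $\Coker f_{n-1,n}\cong2\KM{n}$ and
$\Ker f_{n-1,n-1}\cong I^n(F)$.
\end{cor}

\begin{proof}
Take $m\geq n$. By Corollary \ref{cor:stab}, the two groups are the kernel and
the image of $\delta_n$. In view of \eqref{eq:morel}, it suffices to prove that
$\Ker\delta_n=h\KMW{n}$.

By \eqref{eq:B}, the group $\KMW{n}$ is generated by the elements
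$\xi=\rho_{n-1}(y)[a]$ with $y\in B_{n-1}$ and $a\in F^\times$.
Lemma \ref{lem:prod}(2) gives
\[
\rho_{n-1}\delta_n(\xi)=\pf{a}\rho_{n-1}(y)=\eta\xi.
\]
Thus $\rho_{n-1}\delta_n=\eta$, and $\Ker\delta_n\subset\Ker\eta=h\KMW{n}$.

Conversely, $h\xi=\rho_{n-1}(y)[a^2]$ by parts (2) and (3) of
Lemma \ref{lem:id}, so that $\delta_n(h\xi)=\pf{a^2}y$. Now $\pf{a^2}$ kills
$H_2(\SL_2)$, and therefore kills $B_{n-1}$, because the product is
$\Lambda$-bilinear. Hence $\delta_n(h\xi)=0$.
\end{proof}

\end{document}
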